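\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Be}{\mathrm B}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}

\begin{document}

\title{The critical dimension for polyharmonic problems with exponential and power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extremal solution $u^*$ of $(-\Delta)^mu=\la f(u)$ on the unit ball of $\IR^N$, under Dirichlet boundary conditions. For $f(u)=e^u$ and $m=1,2$, it is known that $u^*$ is singular exactly when the explicit solution $-2m\log|x|$ is semi-stable. We prove that this rule is false for all large $m$, and we find the correct threshold: as $m\to\infty$, the passage from regular to singular occurs at
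$N=2m+2\log_2(m\log\log m)+o(1)$.
The number of dimensions in which the rule fails tends to infinity with $m$. For each $m\ge2$, we also show that $u^*$ is singular above an explicit dimension. For $m=2$ and $f(u)=(1+u)^p$, on the other hand, the rule is correct: $u^*$ is singular whenever $N\ge13$ and $p$ is at least the Joseph--Lundgren exponent. This settles the case left open by Ferrero, Grunau and Karageorgis. No computer assistance is used.
\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\IR^N$ and let $m$ be a positive integer. The Gelfand problem of order $2m$, and its analogue for powers, read
\[
\left\{\begin{array}{ll}
(-\Delta)^m u=\la f(u),\quad u>0&\hbox{in }B,\\
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0&\hbox{on }\partial B,
\end{array}\right.\eqno (P)_\la
\]
where $f(u)=e^u$, or $f(u)=(1+u)^p$ with $p>1$. There is a branch of minimal solutions $u_\la$, $0<\la<\la^*$, which increases to the extremal solution $u^*$. The basic question is whether $u^*$ is bounded.

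\medskip\noindent
Take first $f(u)=e^u$ and $N>2m$. Writing $(x)_m=x(x+1)\cdots(x+m-1)$, we set
\[
a:=\frac N2-m,\qquad \bl:=4^m\,m!\,(a)_m,\qquad H:=4^m\left[(a/2)_m\right]^2 .
\]
The function $\bar u=-2m\log|x|$ solves $(-\Delta)^m\bar u=\bl e^{\bar u}$, and $H$ is the best constant in the Hardy--Rellich inequality of order $m$ (see \cite{DH}). Hence $\bar u$ is semi-stable if and only if
\begin{equation}\label{HR}
\bl\le H.
\end{equation}
For $m=1$ this means $N\ge10$, which is exactly the range where $u^*$ is unbounded \cite{JL,BV}. Following a question of Lions \cite{Li}, the case $m=2$ was taken up in \cite{AGGM}. Here (\ref{HR}) means $N\ge13$, and D\'avila, Dupaigne, Guerra and Montenegro \cite{DDGM} proved that this is again the range where $u^*$ is unbounded. Their proof was computer assisted for $13\le N\le31$, and a simpler one was given by Moradifam \cite{Mo}. The corresponding statement for the fourth order MEMS equation is due to Cowan, Esposito, Ghoussoub and Moradifam \cite{CEG,CEGM}.

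\medskip\noindent
These results suggest that (\ref{HR}) should give the critical dimension for every $m$. For $m\ge3$, stable entire solutions have been studied (see \cite{FF}), but we know of no earlier proof that $u^*$ is unbounded in any dimension. There are two difficulties. The function $\bar u$ satisfies only one of the $m$ boundary conditions. Moreover, the comparison arguments of \cite{DDGM,CEG} take place at a crossing point of two graphs, where only two Cauchy data are under control. Our main result shows that the expected answer is in fact wrong.

\begin{thm}\label{main}
Let $f(u)=e^u$ and $N_m:=2m+2\log_2(m\log\log m)$. For every $\varepsilon>0$ there is $m_\varepsilon$ such that, for all $m\ge m_\varepsilon$, the extremal solution of $(P)_\la$ is regular if $1\le N\le N_m-\varepsilon$ and singular if $N\ge N_m+\varepsilon$.
\end{thm}

\noindent
By (\ref{eta}) and (\ref{asym}) below, condition (\ref{HR}) is equivalent to $N\ge\bar N_m$, where
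\[
\bar N_m=2m+2\log_2m-\log_2\log_2m+\log_2(8\pi)+o(1).
\]
Thus $N_m-\bar N_m\to\infty$. In the dimensions between these two numbers, $u^*$ is smooth although $\bar u$ is semi-stable. For a fixed order, we have the following explicit criterion.

\begin{thm}\label{allm}
Let $f(u)=e^u$, $m\ge2$ and $N\ge2m+4$. If $(N-2m)(3+\log m)\,\bl\le H$, then $u^*$ is singular. For each $m$, this condition holds for all large $N$.
\end{thm}

\noindent
Consider now $m=2$, $f(u)=(1+u)^p$, $N\ge5$ and $p>\frac{N+4}{N-4}$. Set
\[
\theta:=\frac4{p-1},\qquad Q(\gamma):=\gamma(\gamma+2)(N-2-\gamma)(N-4-\gamma).
\]
The analogue of (\ref{HR}) is $pQ(\theta)\le H$. It holds if and only if $N\ge13$ and $p\ge p_c$, where $p_c=p_c(N)$ is the Joseph--Lundgren exponent of $\Delta^2$ (see \cite{K}). Ferrero, Grunau and Karageorgis \cite[Theorem 3]{FGK} proved that $u^*$ is regular when this condition fails, and left the other case open. Lai, Yan and Zhang \cite{LYZ} showed that $u^*$ is singular if $N\ge13$ and $p$ is sufficiently large. We obtain the whole range, including its endpoint.

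\begin{thm}\label{power}
Let $m=2$ and $f(u)=(1+u)^p$. If $N\ge13$ and $p\ge p_c$, then $u^*$ is singular.
\end{thm}

\noindent
In the singular cases of all three theorems, we also prove that $u_\la$ is the only classical solution of $(P)_\la$ for $0<\la<\la^*$.

\medskip\noindent
Our strategy is the one of \cite{CEG}, which builds on \cite{DDGM}. To prove regularity, one bounds a singular $u^*$ from below and contradicts semi-stability. To prove singularity, one bounds the solutions from above by a comparison argument, and then uses a Hardy--Rellich inequality to show that the minimal branch cannot degenerate. The new point for $m\ge3$ is that we compare a solution with its own dilates, and estimate the mass of $e^u$ on spherical shells instead of its values. For large $m$, a singular $u^*$ turns out to put a definite mass on one very thin shell. It is the stability of this shell, and not that of $\bar u$, which determines $N_m$.

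\medskip\noindent
From now on $m\ge2$. We collect the definitions and standard facts that will be used.

\begin{dfn}
Let $\la^*$ be the supremum of those $\la$ for which $(P)_\la$ has a classical solution, and let $u^*:=\lim_{\la\nearrow\la^*}u_\la$. We call $u^*$ regular if it is bounded, and singular otherwise.
\end{dfn}

\begin{lemma}[\cite{Bo,BGW}; see also \cite{GGS}]\label{boggio}
The Green operator $G$ of $(-\Delta)^m$ on $B$ with Dirichlet conditions has a symmetric positive kernel. Every classical solution of $(P)_\la$ is radial.
\end{lemma}

\begin{lemma}\label{branch}
We have $0<\la^*<\infty$. For $0<\la<\la^*$ there is a minimal classical solution $u_\la$, which increases with $\la$. Moreover:
\begin{enumerate}
\item With $V=\la f'(u_\la)$, for all $\psi\in L^2(B)$ and $\phi\in H^m_0(B)$,
\begin{equation}\label{stab}
\int_BV\psi\,G[V\psi]\le\int_BV\psi^2,\qquad \int_BV\phi^2\le\|\phi\|^2,
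\end{equation}
where $\|\phi\|^2$ is the quadratic form of $(-\Delta)^m$.
\item The functions $u_\la$ are bounded in $H^m_0(B)$, and $u^*=\la^*G[f(u^*)]$.
\item If $u^*$ is regular, then it is a classical solution, and $\phi=G[\la^*f'(u^*)\phi]$ for some smooth radial $\phi\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotone iteration from $0$ gives the minimal branch, and testing with the positive first eigenfunction gives $\la^*<\infty$. If $\la<\la'<\la^*$, then $z=u_{\la'}-u_\la>0$ satisfies $z\ge G[Vz]$ by convexity. The first inequality in (\ref{stab}) follows from
$2\psi(x)\psi(y)\le\psi(x)^2z(y)/z(x)+\psi(y)^2z(x)/z(y)$.
The second follows from the first, since $\int V\phi^2\le\|G[V\phi]\|\,\|\phi\|$.

Taking $\phi=u_\la$ yields $\int f'(u_\la)u_\la^2\le\int f(u_\la)u_\la$. This bounds $\|u_\la\|^2=\la\int f(u_\la)u_\la$, and (2) follows by monotone convergence. Finally, if (3) failed, the Fredholm alternative and the Implicit Function Theorem in the space of continuous radial functions would give solutions for some $\la>\la^*$.
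\end{proof}

\section{The effect of dilations on the mass of a solution}

In Sections 2--4 we take $f(u)=e^u$ and, unless stated otherwise, $N>2m$. Radial functions are regarded as functions of $s=-2\log|x|\in[0,\infty)$. In this variable,
\begin{equation}\label{op}
(-\Delta)^m=4^me^{ms}\prod_{j=0}^{m-1}(j+\partial_s)(a+j-\partial_s).
\end{equation}
It is convenient to invert this operator in probabilistic notation. Let $E_j,E_j'$ be independent exponential random variables of mean $1$, and put
\[
X=\sum_{j=1}^{m-1}\frac{E_j}j,\qquad Z=\sum_{j=0}^{m-1}\frac{E_j'}{a+j},\qquad D=X-Z.
\]
A comparison of Laplace transforms shows that $\PP(X\le x)=(1-e^{-x})^{m-1}$ for $x\ge0$. It also shows that $\xi=e^{-Z}$ has density $\xi^{a-1}(1-\xi)^{m-1}/\Be(a,m)$ on $(0,1)$, where $\Be$ is Euler's Beta function.

\begin{lemma}\label{green}
Let $g=\bl e^{ms}\mu(s)$ be a nonnegative radial function. Then
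\begin{equation}\label{rep}
G[g](s)=m\int_0^\infty F(s,\sigma)\mu(\sigma)\,d\sigma,\qquad F(s,\sigma):=\PP(Z\le\sigma,\ D\le s-\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ is smooth on $\bar B$. Let $u=G[g]$, and define $y$ by $\prod_{j=1}^{m-1}(1+\partial_s/j)\,u'=my$. By (\ref{op}),
\[
\prod_{j=0}^{m-1}\Big(1-\frac{\partial_s}{a+j}\Big)y=\mu .
\]
Since $\partial_s=-\frac12x\cdot\nabla$, the function $y$ and its derivatives are bounded. Therefore $y(\tau)=\EE\,\mu(\tau+Z)$. The boundary conditions say that $u,u',\dots,u^{(m-1)}$ vanish at $s=0$, so that
\[
u(s)=m\int_0^\infty\PP(X\le s-\tau)\,y(\tau)\,d\tau .
\]
The substitution $\sigma=\tau+Z$ gives (\ref{rep}).
\end{proof}

\noindent
We shall estimate $F$ in terms of
\[
\Phi(x):=\PP(D\le x),\qquad k(x):=me^{-ax/2}\Phi(x),\qquad \kappa:=k(0),
\]
and of the quantity
\begin{equation}\label{eta}
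\eta:=\frac{a\bl}{2H}=2\,m!\prod_{j=1}^{m-1}\frac{a+j}{(a/2+j)^2}.
\end{equation}
Each factor in this product decreases strictly to $0$ as the real variable $a>0$ increases. Hence so do $\eta$ and $\bl/H$.

\begin{lemma}\label{kernel}
Let $s,\sigma>0$ and $x\in\IR$.
\begin{enumerate}
\item $\PP(D\le x\mid Z\le\sigma)\le\Phi(x)$, and $F(s,\sigma)\le\PP(Z\le\sigma)\min\{\Phi(s-\sigma),\PP(X\le s)\}$.
\item If $a\ge1$, then $\PP(D>x\mid Z\le\sigma)\le e^{-x}\min\{m,\ a+me^{-\sigma}\}$.
\item The function $k$ is even and nonincreasing on $[0,\infty)$. Moreover $\int_\IR k=\bl/H$, and $\kappa=m\,\Be(a,2m-1)/\Be(a,m)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality holds because $\PP(X\le x+z)$ is nondecreasing in $z$. For the second, note also that $X\le s$ on the event defining $F$.

(2) Since $\PP(X>x+z)\le me^{-x-z}$, the left side is at most $me^{-x}\,\EE[\xi\mid\xi\ge t]$, with $t=e^{-\sigma}$. The density of $\xi$ is log-concave, and hence so is $t\mapsto\PP(\xi\ge t)$. As this function equals $1$ at $0$, we get $\PP(\xi\ge t+t')\le\PP(\xi\ge t)\PP(\xi\ge t')$. It follows that $\EE[\xi\mid\xi\ge t]\le t+\EE\,\xi\le t+a/m$. We also have $\xi\le1$.

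(3) Let $\rho(z)=e^{-az/2}(1-e^{-z})^{m-1}$ for $z>0$, and $\rho(z)=0$ otherwise. Then
\[
k(x)=\frac m{\Be(a,m)}\int_\IR\rho(z)\rho(z+x)\,dz .
\]
Thus $k$ is even. It is also log-concave, being a convolution of log-concave functions \cite{Pr}, and its monotonicity follows. The two identities come from $\int\rho=\Be(a/2,m)$ and $\int\rho^2=\Be(a,2m-1)$. Finally, $\int k\ge m\Phi(0)\int_0^\infty e^{-ax/2}dx=2\kappa/a$.
\end{proof}

\noindent
Let now $(u,\la)$ be a classical solution or the extremal pair. We associate to it
\[
\mu(s):=\frac\la\bl\,e^{u(s)-ms},\qquad d\M(\sigma):=\PP(Z\le\sigma)\,\mu(\sigma)\,d\sigma .
\]
Then $u=m\int F\mu\,d\sigma$. In particular $u$ is continuous and nondecreasing in $s$. Note that $\mu\equiv1$ for the pair $(\bar u,\bl)$, and that a dilation of $u$ corresponds to a translation of $\mu$. The following comparison between $u$ and its dilates is our main tool.

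\begin{lemma}\label{mass}
Let $s_0\ge0$ and $h,L,q>0$. Assume that $\PP(h<D\le L-h\mid Z\le\sigma)\ge q$ for all $\sigma>s_0$. Then $\M(I)\le L/q$ for every interval $I\subset[s_0,\infty)$ of length at most $h$.
\end{lemma}

\begin{proof}
By monotone convergence, it is enough to treat classical solutions. Suppose that $\M(I)\ge L/q$. For $s,\sigma\in I$,
\[
F(s+L,\sigma)-F(s,\sigma)=\PP(Z\le\sigma,\ s-\sigma<D\le s-\sigma+L)\ge q\,\PP(Z\le\sigma).
\]
Since $F$ is nondecreasing in $s$, we get $u(s+L)-u(s)\ge mq\M(I)\ge mL$. This says that $\mu(s+L)\ge\mu(s)$ on $I$, so $\M(I+L)\ge\M(I)$. By induction, $\M(I+jL)\ge L/q$ for all $j$. This is impossible, since $u$ is bounded and hence $\mu(s)\to0$ as $s\to\infty$.
\end{proof}

\noindent
In the opposite direction, a singular solution cannot have too little mass.

\begin{lemma}\label{growth}
Let $\mu$ correspond to $u^*$. If there are $\vartheta<1$ and $C$ such that $\int_0^S\mu\le\vartheta S+C$ for all $S>0$, then $u^*$ is regular.
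\end{lemma}

\begin{proof}
We have
\[
u^*(s)\le m\int_0^\infty\Phi(s-\sigma)\mu\,d\sigma=m\,\EE\int_0^{(s-D)_+}\mu\,d\sigma\le m\vartheta s+C'.
\]
So $\mu$ decays exponentially, and $u^*\le m\int_0^\infty\mu<\infty$.
\end{proof}

\subsection{Operators of large order}

The transition in Theorem \ref{main} takes place in the range
\begin{equation}\label{R}
\tfrac12\log_2m\le a\le2\log_2m .
\end{equation}
Whenever (\ref{R}) is assumed, $m$ is large, and all constants $C$ and terms $o(1)$ are uniform as $m\to\infty$ in this range. A quantity is called \emph{negligible} if it is $O(a^{-j})$ for every $j$, uniformly in the same sense.

\begin{lemma}\label{large}
Assume (\ref{R}), and let $s_0:=\log\frac m{10a}$. Then
\begin{gather}
\kappa=(1+o(1))\,m2^{-a},\qquad \bl/H=(1+o(1))\,\kappa\sqrt{8\pi/a},\label{asym}\\
\Phi(x)\le2(1+e^{-x})^{-a}\quad\hbox{for all }x\in\IR.\label{Phi}
\end{gather}
Moreover, for every interval $I\subset[0,\infty)$ of length at most $1$,
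\begin{equation}\label{M}
\M(I)\le Ca,\qquad\hbox{and}\qquad \M(I)\le(1+o(1))\log a\quad\hbox{if }I\subset[s_0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Gamma(x+t)/\Gamma(x)=(1+o(1))x^t$ for $x\ge m$ and $0\le t\le a$. This gives the formula for $\kappa$, as well as $\bl/H=(1+o(1))\,m\Gamma(a/2)^2/\Gamma(a)$. Stirling's formula then yields (\ref{asym}). Next,
\[
\Phi(x)=\EE(1-e^{-x}\xi)_+^{m-1}\le\frac1{\Be(a,m)}\int_0^\infty\xi^{a-1}e^{-(m-1)(1+e^{-x})\xi}d\xi=\frac{\Gamma(m+a)}{\Gamma(m)(m-1)^a}(1+e^{-x})^{-a},
\]
which proves (\ref{Phi}). In particular $\Phi(1)=o(1)$.

By Lemma \ref{kernel}(1,2), we may now apply Lemma \ref{mass} with $h=1$ in two ways. On $[0,\infty)$, we take $L=3+\log m$ and $q=\frac12$. On $[s_0,\infty)$, where $a+me^{-\sigma}\le11a$, we take $L=\log a+\log\log a$ and $q=1-\Phi(1)-11e/\log a$. This gives (\ref{M}).
\end{proof}

\section{Regularity of the extremal solution for $N\le N_m-\varepsilon$}

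In this section $\mu$ and $\M$ refer to $u^*$. We first dispose of the dimensions where (\ref{HR}) fails. This is the expected counterpart of the result of \cite{DDGM} for $N\le12$, and we include it for completeness.

\begin{thm}\label{low}
If $N\le2m$, or if $N>2m$ and $\bl>H$, then $u^*$ is regular.
\end{thm}

\begin{proof}
If $N\le2m$, then $u^*\in H^m_0(B)$ implies $e^{u^*}\in L^q(B)$ for all $q<\infty$, by the Sobolev and Trudinger imbeddings. Hence $u^*$ is bounded. If $N>2m$, we use $\phi=e^{as/2}\psi(s)$ in (\ref{stab}), with $\psi\in C_c^\infty(0,\infty)$. By (\ref{op}),
\[
\bl\int\mu\psi^2\,ds\le4^m\int\psi\prod_{j=0}^{m-1}\big((a/2+j)^2-\partial_s^2\big)\psi\,ds .
\]
Choosing $\psi=1$ on $[1,S]$, with cut-offs of fixed shape, we find $\bl\int_1^S\mu\le HS+C$. Lemma \ref{growth} now applies.
\end{proof}

\noindent
To go beyond (\ref{HR}), we show that the boundary conditions force a singular $u^*$ to concentrate.

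\begin{thm}\label{shell}
Assume (\ref{R}), and suppose that $u^*$ is singular. Then there is an interval $J\subset[\log m,\infty)$ of length $2a^{-2}$ such that
\[
\int_J\mu\,d\sigma\ge(1-o(1))\log a .
\]
\end{thm}

\begin{proof}
Write $u=u^*$ and
\[
w:=\frac1m\log\mu=c_0-s+\frac um,\qquad c_0:=\frac1m\log\frac{\la^*}\bl,\qquad s_1:=\log\frac m{\sqrt a}.
\]
The variable $\xi$ has mean $a/(a+m)$ and variance at most $a/m^2$. Hence $\PP(Z\le s_1)=1-o(1)$. From (\ref{M}) and the inequality $\mu(s+t)\ge e^{-mt}\mu(s)$ for $t\ge0$, we deduce
\begin{equation}\label{up}
\int_s^{s+1}\mu\le2\log a\quad\hbox{and}\quad w(s)\le\frac{2\log m}m\qquad\hbox{for }s\ge s_1 .
\end{equation}

\medskip\noindent
\emph{Step 1: the region near $\partial B$.} By Lemma \ref{kernel}(1), (\ref{Phi}) and (\ref{M}), for $s\le\log m$ we have
\begin{equation}\label{bdry}
\frac{u(s)}m\le\PP(X\le s)^{1/2}\int_0^\infty\Phi(s-\sigma)^{1/2}d\M(\sigma)\le Ca^2(1-e^{-s})^{(m-1)/2}.
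\end{equation}
In particular $u(4)$ and $u(s_1)/m$ are negligible.

The function $\mu_0:=e^{m(c_0-s)}\le\mu$ corresponds in (\ref{rep}) to the constant $g=\la^*$. Since $(-\Delta)^m(1-|x|^2)^m=4^mm!\,(m+a)_m$, we have
\[
\int_0^\infty F(s,\sigma)\mu_0\,d\sigma=A(1-e^{-s})^m,\qquad\hbox{where}\quad \frac{\la^*}\bl=mA\,\frac{(m+a)_m}{(a)_m}.
\]
Taking $s=\log m$ in (\ref{bdry}) gives $A\le Ca^2$. Also $(m+a)_m/(a)_m\le\binom{2m}m\le4^m$. It follows that $c_0\le2$, and so $w(s)\le3-s$ on $[0,s_1]$. Since $\mu-\mu_0\le u\mu$,
\[
\int_0^{s_1}\PP(Z\le\sigma)(\mu-\mu_0)\,d\sigma\le u(4)\,\M([0,4])+\int_4^\infty e^{m(3-\sigma)}d\sigma,
\]
which is negligible. Setting
\[
w_0(s):=c_0-s+A(1-e^{-s})^m,
\]
we conclude that, for all $s\ge0$,
\begin{equation}\label{w0}
w_0(s)\le w(s)\le w_0(s)+\int_{s_1}^\infty\Phi(s-\sigma)\mu\,d\sigma+\hbox{negligible}.
\end{equation}

\medskip\noindent
\emph{Step 2: the set carrying the mass.} Let
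\[
\Sigma:=\{s\ge s_1:\ w(s)\ge-m^{-1/2}\}.
\]
This set is closed, and $\mu\le e^{-\sqrt m}$ on $[s_1,\infty)\setminus\Sigma$. Since $u$ is singular, Lemma \ref{growth} shows that $\Sigma$ is unbounded.

Let $t\ge s_1$ and $s\le t+3$. By (\ref{up}), the part $\sigma\ge t$ of the integral in (\ref{w0}) is at most $2\log a\sum_{j\ge0}\Phi(3-j)$. This is negligible by (\ref{Phi}). Therefore
\begin{equation}\label{causal}
w(s)\le w_0(s)+\int_{\Sigma\cap[s_1,t)}\Phi(s-\sigma)\mu\,d\sigma+te^{-\sqrt m}+\hbox{negligible}.
\end{equation}
Let $t_1:=\min\Sigma$. For $t=t_1$ the integral in (\ref{causal}) vanishes, and the choice $s=t_1$ gives $t_1\le2A+8$. Thus $t_1\le Ca^2$, and $A\to\infty$ because $t_1\ge s_1$. Using (\ref{causal}) once more, we see that
\begin{equation}\label{close}
w-w_0\ \hbox{ is negligible on }[s_1,t_1+3].
\end{equation}

\medskip\noindent
\emph{Step 3: the first shell is thin.} We compute
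\[
w_0'=-1+Ame^{-s}(1-e^{-s})^{m-1},\qquad w_0''=-Ame^{-s}(1-e^{-s})^{m-2}(1-me^{-s}).
\]
So $w_0$ is convex on $[0,\log m]$ and strictly concave on $[\log m,\infty)$, and $w_0'(\log m)\ge A/e-1>0$. Let $s_*$ be the zero of $w_0'$ in $(\log m,\infty)$. Then $me^{-s_*}\le e/A=o(1)$ and $Ame^{-s_*}=1+o(1)$. Hence $w_0''(s_*+y)=-(1+o(1))e^{-y}$ uniformly for $y\ge-1$, and
\begin{equation}\label{shape}
w_0(s_*+y)=w_0(s_*)-(1+o(1))(y-1+e^{-y})\qquad\hbox{for }y\ge-1 .
\end{equation}
By (\ref{up}) and (\ref{w0}), $w_0(s_*)\le2m^{-1}\log m$. On $[s_1,s_*-1]$, the function $w_0$ is first convex and then increasing, so that
\[
w_0\le\max\{w_0(s_1),\,w_0(s_*-1)\}\le-\tfrac12\quad\hbox{on }[s_1,s_*-1].
\]
If now $s\in\Sigma\cap[s_1,t_1+3]$, then (\ref{close}) shows that the negative part of $w_0(s)$ is negligible. So $s\ge s_*-1$, and $|s-s_*|$ is negligible by (\ref{shape}). This applies in particular to $s=t_1$. We conclude that $s_*\le Ca^2$ and
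\[
\Sigma\cap[s_1,s_*+2]\subset J:=[s_*-a^{-2},\,s_*+a^{-2}]\subset[\log m,\infty).
\]

\medskip\noindent
\emph{Step 4: the mass of the first shell.} Put $M:=\int_J\mu$, so that $M\le2\log a$. Since $\Sigma$ is unbounded, it has a first point $t_2=s_*+y$ with $y\ge2$. We apply (\ref{causal}) with $s=t=t_2$, and use (\ref{shape}), to get
\[
(1-o(1))(y-1)\le M\,\Phi(y+1).
\]
As $y\ge2$, this implies $\Phi(y+1)\ge1/(3\log a)$. By (\ref{Phi}), $a\log(1+e^{-y-1})\le\log(6\log a)$, and therefore $y\ge(1-o(1))\log a$. Since $\Phi\le1$, the same lower bound holds for $M$.
\end{proof}

\noindent
We now test semi-stability on this shell.

\begin{thm}\label{reg}
Assume (\ref{R}). If $u^*$ is singular, then $\kappa\log a\le1+o(1)$.
\end{thm}

\begin{proof}
Let $J$ be as in Theorem \ref{shell}, and let $\psi$ be the characteristic function of the corresponding shell in $B$. The first inequality in (\ref{stab}) passes to the limit $\la\nearrow\la^*$. By Lemma \ref{green}, it gives
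\[
\inf_{s\in J}\ m\int_JF(s,\sigma)\mu\,d\sigma\le1 .
\]
Let $\delta=2a^{-2}$. For $s,\sigma\in J$ we have $F(s,\sigma)\ge\PP(Z\le\log m,\ X\le Z-\delta)$. Hence
\begin{align*}
F(s,\sigma)&\ge\frac1{\Be(a,m)}\int_{1/m}^{e^{-\delta}}\xi^{a-1}(1-\xi)^{m-1}(1-e^\delta\xi)^{m-1}d\xi\\
&\ge\frac{e^{-a\delta}}{\Be(a,m)}\int_{2/m}^1\zeta^{a-1}(1-\zeta)^{2m-2}d\zeta=(1-o(1))\frac\kappa m .
\end{align*}
The last step is Chebyshev's inequality for the Beta law with parameters $a$ and $2m-1$. Thus $(1-o(1))\kappa\int_J\mu\le1$, and Theorem \ref{shell} completes the proof.
\end{proof}

\noindent
{\bf Proof (of the regular case of Theorem \ref{main}):} Let $N\le N_m-\varepsilon$, with $m$ large. Suppose first that $a<\frac12\log_2m$. Then either $N\le2m$, or $\bl>H$ by (\ref{asym}) and the monotonicity of $\bl/H$ in $a$. So Theorem \ref{low} applies. Otherwise (\ref{R}) holds, and $2^a\le2^{-\varepsilon/2}m\log\log m$. Since $\log a=(1+o(1))\log\log m$, we get $\kappa\log a\ge(1-o(1))2^{\varepsilon/2}$. By Theorem \ref{reg}, $u^*$ is regular. \qed

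\section{The extremal solution is singular for $N\ge N_m+\varepsilon$}

We need a Hardy--Rellich type criterion which involves only the mass of the potential. It is obtained from a Schur test with $|x|^{-a}=e^{as/2}$, the virtual extremal of the Hardy--Rellich inequality. For a classical solution $u$, define
\[
\Theta(u):=\sup_{s>0}\ m\int_0^\infty F(s,\sigma)\,e^{a(\sigma-s)/2}\mu(\sigma)\,d\sigma .
\]

\begin{lemma}\label{crit}
Suppose that $\Theta(u)<1$ for every classical solution of $(P)_\la$ and every $\la>0$. Then $u^*$ is singular, and $u_\la$ is the only classical solution for $0<\la<\la^*$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be classical solutions for the same $\la$. Let $\phi$ be a bounded radial function with
\[
|\phi|\le G\big[\tfrac\la2(e^{u_1}+e^{u_2})|\phi|\big].
\]
By Lemma \ref{green}, $K:=\sup e^{-as/2}|\phi|$ satisfies $K\le\frac12(\Theta(u_1)+\Theta(u_2))K$. Hence $\phi=0$. Since $|e^x-e^y|\le\frac12(e^x+e^y)|x-y|$, we can take $\phi=u_1-u_2$, and uniqueness follows. If $u^*$ were regular, the choice $u_1=u_2=u^*$ would contradict Lemma \ref{branch}(3).
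\end{proof}

\noindent
By Lemma \ref{kernel}(1), $\Theta(u)\le\sup_s\int k(s-\sigma)\,d\M(\sigma)$. Suppose that $\M(I)\le M$ for all intervals $I\subset[s',\infty)$ of length at most $h$. For $0<t<\kappa$, the set $\{k>t\}$ is an interval. If its length is $\ell$, it is covered by at most $1+\ell/h$ intervals of length $h$. Integrating in $t$, we obtain
\begin{equation}\label{cake}
\int_{s'}^\infty k(s-\sigma)\,d\M(\sigma)\le M\Big(\kappa+\frac\bl{hH}\Big).
\end{equation}

\medskip\noindent
{\bf Proof (of Theorem \ref{allm}):} Put $h=2/a\le1$ and $L=3+\log m$. The hypothesis reads $4L\eta\le1$, and it holds for all large $N$ by (\ref{eta}). By Lemma \ref{kernel},
\[
\PP(D\le h\mid Z\le\sigma)\le\frac{e\,k(h)}m\le\frac{e\eta}m\le\frac e{24},\qquad \PP(D>L-h\mid Z\le\sigma)\le e^{-2}.
\]
So Lemma \ref{mass} applies on $[0,\infty)$ with $q=\frac23$. Now (\ref{cake}) gives $\Theta(u)\le\frac32L(\kappa+\eta)\le3L\eta<1$, and we conclude by Lemma \ref{crit}. \qed

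\medskip\noindent
Near the threshold, the estimate has to match the constant in Theorem \ref{reg}.

\begin{thm}\label{sing}
Assume (\ref{R}). Then every classical solution satisfies $\Theta(u)\le(1+o(1))\,\kappa\log a$.
\end{thm}

\begin{proof}
We split the integral defining $\Theta(u)$ at $s_0=\log\frac m{10a}$. By (\ref{asym}), $\bl/H=o(\kappa)$. Hence (\ref{M}) and (\ref{cake}), with $h=1$, bound the part $\sigma\ge s_0$ by $(1+o(1))\kappa\log a$.

For $\sigma\le s_0$, we estimate the ratio $mF(s,\sigma)e^{a(\sigma-s)/2}/\PP(Z\le\sigma)$ by means of Lemma \ref{kernel}. If $|s-\sigma|\ge1$, then by (\ref{Phi}) it is at most
\[
k(1)\le2m\big(2\cosh\tfrac12\big)^{-a}.
\]
If $|s-\sigma|<1$, it is at most
\[
me^{a/2}\,\PP(X\le s_0+1)\le m\exp\Big(\frac a2-\frac{10a(m-1)}{em}\Big)\le me^{-2a}.
\]
By (\ref{asym}), both bounds are $\kappa$ times a negligible quantity. Since $\M([0,s_0])\le Ca^2$, the part $\sigma\le s_0$ is $o(\kappa)$.
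\end{proof}

\noindent
{\bf Proof (of the singular case of Theorem \ref{main}):} Let $N\ge N_m+\varepsilon$, with $m$ large. If $a\le2\log_2m$, then (\ref{R}) holds and $\kappa\log a\le(1+o(1))2^{-\varepsilon/2}$. So Theorem \ref{sing} and Lemma \ref{crit} apply. If $a>2\log_2m$, then (\ref{asym}) and the monotonicity of $\eta$ give $\eta\le C\sqrt{\log m}/m$, and Theorem \ref{allm} applies. \qed

\section{The extremal solution is singular for $m=2$ and $p\ge p_c$}

In this section $m=2$, $f(u)=(1+u)^p$, $N\ge13$ and $p\ge p_c$. Thus $a=\frac{N-4}2$, $0<\theta<a$, and
\[
\Lambda:=pQ(\theta)\le H=a^2(a+2)^2 .
\]
We set $r=|x|$, $b:=\sqrt{a^2+(a+2)^2}$ and $\beta:=b-a$. Note that
\begin{equation}\label{Q}
Q(a+x)=(a^2-x^2)\big((a+2)^2-x^2\big),\qquad H=Q(-\beta)=\beta(\beta-2)(\beta+N-2)(\beta+N-4).
\end{equation}
The first step is an upper bound for the linearized potential which does not depend on $p$ or $\la$. The factorization in its proof was used by Karageorgis \cite{K} for entire solutions. Here we combine it with the condition $\partial_\nu u=0$.

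\begin{lemma}\label{upper}
Every classical solution of $(P)_\la$ satisfies
\[
\la p(1+u)^{p-1}\le W:=Hr^{-4}\exp\Big(\frac4\beta r^\beta\Big).
\]
\end{lemma}

\begin{proof}
By (\ref{Q}), the roots of $Q=\Lambda$ are $a\pm x_1$ and $a\pm x_2$, where $0\le x_1<a$ and $a+2<x_2\le b$. The smallest root is $-\tau$, with $\tau=x_2-a\in(2,\beta]$. Since $Q$ increases on $[0,a]$ and $Q(\theta)<\Lambda$, the other roots $\gamma_1,\gamma_2,\gamma_3$ are larger than $\theta$.

Regard $y:=(\la/Q(\theta))^{1/(p-1)}r^\theta(1+u)$ as a function of $t=\log r\le0$. It is bounded together with its derivatives, and $Q(\theta-\partial_t)y=Q(\theta)y^p$. By convexity,
\[
\prod_{i=1}^3(\partial_t+\gamma_i-\theta)\,(\partial_t-\tau-\theta)(y-1)=Q(\theta)\big(y^p-1-p(y-1)\big)\ge0 .
\]
If $\zeta$ is bounded on $(-\infty,0]$ and $\zeta'+\alpha\zeta\ge0$ with $\alpha>0$, then $\zeta\ge0$. Applying this three times, we get
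\[
y'\ge(\tau+\theta)(y-1).
\]
The condition $\partial_\nu u=0$ means that $y'(0)=\theta y(0)$, so $y(0)-1\le\theta/\tau$. Since $e^{-(\tau+\theta)t}(y-1)$ is nondecreasing, it follows that $y\le1+\frac\theta\tau r^\tau$. Consequently
\[
\la p(1+u)^{p-1}=\Lambda r^{-4}y^{4/\theta}\le Q(-\tau)\,r^{-4}\exp\Big(\frac4\tau r^\tau\Big).
\]
The right side increases with $\tau>2$. Indeed,
\[
\partial_\tau\log Q(-\tau)>\frac2\tau>\frac4{\tau^2},\qquad \partial_\tau\Big(\frac4\tau r^\tau\Big)=-\frac4{\tau^2}\,r^\tau\Big(1+\tau\log\frac1r\Big)\ge-\frac4{\tau^2}.
\]
We may therefore replace $\tau$ by $\beta$.
\end{proof}

\noindent
As in \cite{CEGM,Mo}, the proof is completed by an improved Hardy--Rellich inequality. We derive the one we need from a bound of Bargmann type \cite{Ba}.

\begin{lemma}\label{rellich}
If $N\ge13$, then $\int_BW\phi^2<\int_B(\Delta\phi)^2$ for every radial $\phi\in H^2_0(B)\setminus\{0\}$.
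\end{lemma}

\begin{proof}
Assume first that $\phi\in C_c^\infty(B\setminus\{0\})$, and write $\phi=r^{-a}\psi(t)$, where now $t=-\log r>0$. We omit the factor $|\partial B|$. By (\ref{Q}),
\[
R(\phi):=\int_B(\Delta\phi)^2-H\int_B\frac{\phi^2}{r^4}=\int_0^\infty(\psi'')^2+b^2(\psi')^2=\int_0^\infty\chi^2,\qquad\chi:=\psi''+b\psi'.
\]
Since $\psi(t)=\frac1b\int_0^t(1-e^{-bx})\chi(t-x)\,dx$, we have
\[
\psi(t)^2\le g(t)R(\phi),\qquad g(t):=\frac1{b^2}\int_0^t(1-e^{-bx})^2dx .
\]
The Laplace transform of $g$ at $\ell>0$ equals $2/[\ell^2(\ell+b)(\ell+2b)]$. Expanding the exponential in $W$, we obtain
\begin{equation}\label{S}
\int_B\Big(W-\frac H{r^4}\Big)\phi^2\le S\,R(\phi),\qquad S=\sum_{j\ge1}S_j,\quad S_j=\frac{(4/\beta)^j}{j!}\,\frac{2H}{(j\beta)^2(j\beta+b)(j\beta+2b)} .
\end{equation}
By density, (\ref{S}) holds for all radial $\phi\in H^2_0(B)$. Its left side is positive when $\phi\not\equiv0$, so it suffices to show that $S<1$.

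The number $\beta$ increases with $N$ and equals $\sqrt{62.5}-4.5$ for $N=13$. Moreover $2b^2=(N-2)^2+4$, $\beta-1=b-\frac{N-2}2$ and $a<b/\sqrt2$. These facts give
\[
\beta>\tfrac{10}3,\qquad N-2<5(\beta-1),\qquad b<4\beta,\qquad(\beta+b)(\beta+2b)>(\beta+N-2)^2 .
\]
Using (\ref{Q}), we first get
\[
S_1=\frac{8(\beta-2)}{\beta^2}\,\frac{(\beta+N-2)(\beta+N-4)}{(\beta+b)(\beta+2b)}<\frac{8(\beta-2)}{\beta^2}\,\frac{6\beta-7}{6\beta-5}.
\]
Next, for $j\ge2$,
\[
\frac{(\beta+b)(\beta+2b)}{(j\beta+b)(j\beta+2b)}\le\frac{\beta+2b}{2(2\beta+b)}<\frac34 .
\]
In the series $\sum_{j\ge2}(4/\beta)^{j-1}/(j!\,j^2)$, the first term is $1/(2\beta)$, and the ratio of consecutive terms is at most $\frac65\cdot\frac4{27}=\frac8{45}$. Hence
\[
\sum_{j\ge2}\frac{S_j}{S_1}\le\frac34\cdot\frac1{2\beta}\cdot\frac{45}{37}<\frac{0.46}\beta .
\]
Set $z=\beta-4$. Since $0.76z-0.18\le z^2$ for all real $z$, and $6\beta-5\ge\beta$, we conclude that
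\[
S<\Big(1-\frac{z^2}{\beta^2}\Big)\Big(1+\frac{0.76z-0.18}{\beta(6\beta-5)}\Big)\le\Big(1-\frac{z^2}{\beta^2}\Big)\Big(1+\frac{z^2}{\beta^2}\Big)\le1 .\qedhere
\]
\end{proof}

\noindent
{\bf Proof (of Theorem \ref{power}):} Suppose that $u^*$ is regular. By Lemma \ref{upper}, the function $\phi$ of Lemma \ref{branch}(3) satisfies $\int_B(\Delta\phi)^2\le\int_BW\phi^2$. This contradicts Lemma \ref{rellich}. By the mean value theorem, the difference of two classical solutions with the same $\la$ satisfies the same inequality, and so it vanishes. \qed

\begin{remark}\rm
For large $m$, Theorem \ref{main} leaves at most one integer $N$ undecided, and none unless $N_m$ is close to an integer. It is, however, an asymptotic statement, and the condition in Theorem \ref{allm} is far from sharp for small $m$. We have not determined the critical dimension for an individual order such as $m=3$, nor the first order at which (\ref{HR}) gives the wrong answer.
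\end{remark}

\end{document}
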